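\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\CR{{\cal R}}
\def\CS{{\cal S}}
\def\TeV{{\:\rm TeV}}
\def\tr{{\rm tr}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\title{The Signature of $R$-Parity Violation in $B$-Decays\\ with All Couplings Present}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadronic $B$-decays in supersymmetry without $R$-parity are usually studied two couplings at a time. That restriction is removed here at tree level. The rule that deviations occur in heavy or in light final states, but not in both, is replaced by a relation among four amplitudes. It holds, with a sharp error term, for all couplings and all sfermion mass matrices. Necessary and sufficient conditions are given for a set of four-fermion coefficients to come from $R$-parity violation. For flavor-diagonal squark masses, all the ways of hiding a decay to three light down-type quarks from meson mixing and dineutrino decays are listed, and sharp bounds on $b\to ss\bar s$ and $b\to dd\bar d$ are derived that allow arbitrary cancellations among the couplings.
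\end{abstract}
\maketitle

Gauge invariance allows the supersymmetric version of the Standard Model (SM) to contain renormalizable interactions that break lepton or baryon number. Unless $R$-parity removes them, sfermion exchange competes with the weak decay of the $b$ quark. Kaplan \cite{Kaplan} surveyed fourteen hadronic transitions and proposed a signature of $R$-parity violation (RPV): large departures from the SM may occur in charmed or in charmless final states, and the two possibilities exclude each other. His argument assumed that different couplings do not cancel. Now that Belle II and LHCb measure these decays precisely, it is worth knowing what RPV predicts without that assumption. This article gives the tree-level answer.

The superpotential terms that matter are
\be
\lambda'_{ijk}L_iQ_jD^c_k+\tfrac12\lambda''_{ajk}U^c_aD^c_jD^c_k ,
\ee
with $\lambda''$ antisymmetric in $j,k$. Because of proton decay, the two terms are considered separately. The $LLE^c$ couplings do not enter the operators below, and bilinear RPV terms, including soft ones, are taken to be absent. The indices $j,k,l,m,n$ label down-type mass eigenstates and $a,a'$ label up-type ones. Thus $Q_j=(V^*_{aj}u_a,d_j)$, where $V$ is the CKM matrix. The index $q=1,2$ stands for $d,s$. I work at tree level and dimension six, which leaves out left-right sfermion mixing. All couplings are arbitrary complex numbers.

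Many products of these couplings have been bounded, from $K\to\pi\nu\bar\nu$ \cite{AG}, from $b\to q\nu\bar\nu$ \cite{GLN}, from meson mixing \cite{CR,Domingo} and from hadronic decays; see \cite{Barbier} for a review. The data constrain sums of products, and a bound on one product is normally obtained by dropping the others. Correlations between hadronic modes that share a product of couplings are known \cite{Guetta}. So is the sensitivity to RPV of the wrong-sign decays $b\to ss\bar d$ and $b\to dd\bar s$ \cite{Huitu,FKK}. Domingo {\it et al.} \cite{Domingo} showed in numerical examples that cancellations can relax the mixing bounds. I know of no earlier determination of which hadronic predictions survive every cancellation.

Let $W_L$, $W_Q$ and $W_D$ be the inverse mass-squared matrices of the doublet sleptons, the doublet squarks and the singlet down squarks, transposed where the index order below requires it. They are arbitrary positive Hermitian matrices. Define $3\times3$ matrices by $(X_k)_{ij}=(Y_j)_{ik}=\lambda'_{ijk}$. Integrating out the sfermions gives the standard operators
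\begin{align}
{\cal L}'={}&H^{kl}_{mn}(\bar Q_m d_{lR})(\bar d_{kR}Q_n)
-\tfrac12\CR^{kl}_{ii'}(\bar d_{kR}\gamma^\mu d_{lR})(\bar L_{i'}\gamma_\mu L_i)\nonumber\\
&+\tfrac12\CS^{jm}_{ii'}\left[(\bar d_{mL}\gamma^\mu d_{jL})(\bar\nu_{i'}\gamma_\mu\nu_i)+SU(2)\ {\rm partners}\right],
\end{align}
where
\be
H^{kl}=X_l^\dagger W_LX_k,\qquad \CR^{kl}=X_kW_QX_l^\dagger,\qquad \CS^{jm}=Y_jW_DY_m^\dagger .
\label{HRS}
\ee
With $\lambda''$, down-squark exchange gives
\be
{\cal L}''=\tfrac12K_{aj,a'j'}\left[(\bar u_{aR}\gamma^\mu u_{a'R})(\bar d_{jR}\gamma_\mu d_{j'R})-\hbox{color crossed}\right],
\ee
where $K_{aj,a'j'}=\sum_{kk'}\lambda''_{ajk}(W_D)_{kk'}\lambda''^*_{a'j'k'}$. Below, $\sigma_1\ge\sigma_2\ge\sigma_3$ are the singular values of a matrix, and $\|M\|=\sigma_1(M)$.

The matrices $\CR$ and $\CS$ can be bounded without any assumption about their separate terms. In \cite{Bause} the $b\to q\nu\bar\nu$ branching ratios are written as $A_+\xi_++A_-\xi_-$. In the present notation,
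\be
\xi_\pm=\sum_{ii'}\left|c_q\delta_{ii'}+\frac{(\CS^{3q}\mp\CR^{q3})_{ii'}}{2\kappa}\right|^2,\qquad
\kappa=\frac{G_F\alpha}{\sqrt2\pi}\simeq0.0205\TeV^{-2},
\ee
with SM terms $|c_s|=0.50$ and $|c_d|=0.11$. In units of $10^{-6}$, the central values of $(A_+,A_-)$ are $(2.00,8.88)$ for $K^{*0}$, $(3.32,0)$ for $\pi^+$ and $(1.26,12.4)$ for $\rho^+$. The corresponding 90\% CL limits are 18, 14 and 30 \cite{Belle}. Hence $\sqrt{\xi_+}+\sqrt{\xi_-}\lesssim3.3$ for $q=s$, by the Cauchy--Schwarz inequality, and $\lesssim3.6$ for $q=d$. By the triangle inequality this sum is at least $\|\CR^{q3}\|/\kappa$, and also at least $\|\CS^{3q}\|/\kappa-2|c_q|$. Therefore
\be
\|\CR^{23}\|,\ \|\CR^{13}\|,\ \|\CS^{32}\|,\ \|\CS^{31}\|\ \lesssim\ 0.068,\ 0.074,\ 0.089,\ 0.078\TeV^{-2}.
\label{data}
\ee

Consider first the eight transitions $b\to u_a\bar u_{a'}q$ that occur at tree level in the SM. Their RPV coefficients are $C^q_{aa'}=(VH^{q3}V^\dagger)_{aa'}$ for $\lambda'$ and $C^q_{aa'}=K_{aq,a'3}$ for $\lambda''$. In current-current form, their ratios to the SM coefficients are, up to a common sign,
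\be
r_{aa'}=\frac{C^q_{aa'}}{4\sqrt2\,G_FV_{a3}V^*_{a'q}} .
\ee
Apart from normalization, these are the ratios tabulated in \cite{Kaplan}. Their phases are the new weak phases that enter CP asymmetries.

The quantity that RPV controls is
\be
\Delta_q=r_{cc}\,r_{uu}-r_{cu}\,r_{uc}.
\ee
For all couplings and all mass matrices,
\begin{align}
|\Delta_q|&\le\frac{\|X_q\|\,\|X_3\|}{N_q}\,\frac{m_Q^2}{m_1^2m_2^2}\,\|\CR^{q3}\|&&({\rm with}\ \lambda'),\label{main1}\\
|\Delta_q|&=\frac{|\det\Gamma_q\det\Gamma_3|}{N_q}\,\frac{|(M_D^2)_{q3}|}{\det M_D^2}&&({\rm with}\ \lambda'').\label{main2}
\end{align}
Here $N_q=32G_F^2|V_{cb}V_{ub}V_{cq}V_{uq}|\simeq0.145\TeV^{-4}$ and $M_D^2=W_D^{-1}$. The two lightest doublet sleptons have masses $m_1\le m_2$, and the heaviest doublet squark has mass $m_Q$. The $2\times2$ matrix $\Gamma_j$ has entries $\lambda''_{ajk}$ with $a=u,c$ and $k\ne j$. In both cases, then, {\it the heavy amplitude times the light amplitude equals the product of the two single-charm amplitudes}, up to a term proportional to an independent neutral $b\to q$ transition.

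To prove (\ref{main1}), note that $N_q|\Delta_q|$ is the modulus of a $2\times2$ minor of $C^q=VX_3^\dagger W_LX_qV^\dagger$. The matrix of $2\times2$ minors of a product is the product of the matrices of minors of its factors. Each of these has norm $\sigma_1\sigma_2$. Thus
\be
N_q|\Delta_q|\le\frac{\|X_q\|\,\|X_3\|}{m_1^2m_2^2}\,\sigma_2(X_q)\,\sigma_2(X_3).
\label{minor}
\ee
If either $\sigma_2$ vanishes there is nothing more to show. Otherwise there is a two-dimensional space of vectors $v$ with $|X_3^\dagger v|\ge\sigma_2(X_3)|v|$, and $W_QX_3^\dagger$ maps it onto a plane in quark-flavor space. There is also a plane of vectors $z$ with $|X_qz|\ge\sigma_2(X_q)|z|$. Since there are three generations, the two planes share a line. For $v\neq0$ mapped into that line,
\be
|\CR^{q3}v|\ge\sigma_2(X_q)\,|W_QX_3^\dagger v|\ge\sigma_2(X_q)\,m_Q^{-2}\,\sigma_2(X_3)\,|v| .
\ee
Together with (\ref{minor}), this gives (\ref{main1}). The constant cannot be lowered. Equality holds for degenerate squarks when $X_qV^\dagger$ and $X_3V^\dagger$ are multiples of ${\rm diag}(1,1,0)$ in the slepton mass basis.

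For (\ref{main2}), antisymmetry makes the $u,c$ block of $C^q$ equal to $\Gamma_qW'\Gamma_3^\dagger$, where $W'$ is $W_D$ without row $q$ and column 3. Cramer's rule gives $|\det W'|=|(M_D^2)_{q3}|/\det M_D^2$, and (\ref{main2}) follows.

Further relations hold because $H$, $\CR$ and $\CS$ are built from one tensor. Since $AB$ and $BA$ have the same characteristic polynomial, (\ref{HRS}) gives
\begin{align}
\det(z-W_QH^{q3})&=\det(z-\CR^{q3}W_L)\qquad\hbox{for all }z,\label{spec}\\
\tr(W_QH^{q3}W_QH^{q3\dagger})&=\tr(\CR^{qq}W_L\CR^{33}W_L).\label{rate}
\end{align}
The first says that the mass-weighted hadronic and dineutrino matrices have the same eigenvalues.

A complete set of such relations can be given. Define
\be
\psi_{ijk}=\sum_{i'j'k'}(W_L^{1/2})_{ii'}\,\lambda'_{i'j'k'}\,(W_Q^{1/2})_{j'j}\,(W_D^{1/2})_{k'k}.
\ee
Let $\hat H$, $\hat\CR$ and $\hat\CS$ be $\psi\psi^*$ summed over its first, second or third index. These Hermitian $9\times9$ arrays are $H$, $\CR$ and $\CS$ with square roots of the $W$'s attached to their open indices. Call a product of the arrays {\it closed} if every index that comes from a $\psi$ is summed against an index of the same kind that comes from a $\psi^*$. In a closed product $I$, the sums over lepton indices pair each $\psi$ with a $\psi^*$. Doing those sums first turns $I$ into a closed product $I^\sharp$ of $\hat H$ alone, so that
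\be
I(\hat H,\hat\CR,\hat\CS)=I^\sharp(\hat H).
\label{rules}
\ee
{\it For given sfermion masses, three Hermitian arrays come from some $\lambda'$ if and only if $\hat H$ is positive semidefinite and all the sum rules (\ref{rules}) hold.}

Necessity is clear from the construction. For sufficiency I use two standard facts \cite{Weyl}. Every polynomial in such arrays that is invariant under the unitary groups of the three flavor spaces is a linear combination of closed products. The invariant polynomials of a compact group separate its orbits.

Positivity lets one write $\hat H$ as the array of a tensor $\phi$ with nine lepton flavors. Extend $\hat\CR$ and $\hat\CS$ to nine lepton flavors by zeros, which changes no closed product. The arrays of $\phi$ also obey (\ref{rules}), with the same right-hand sides. The given arrays and those of $\phi$ therefore have the same invariants, and some $g\in U(9)\times U(3)\times U(3)$ carries the latter into the former. So $\psi=g\phi$ reproduces all three given arrays. For $i>3$ it has $\sum_{jk}|\psi_{ijk}|^2=\sum_k\hat\CR^{kk}_{ii}=0$, and hence it uses only three lepton flavors, as required. Because the invariants are finitely generated \cite{Weyl}, finitely many of the rules suffice. The point of view is borrowed from quantum information, where $\psi$ would be a three-party pure state and the arrays its two-party density matrices \cite{QI}.

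The criterion for $\lambda''$ is simpler. Attach $W_D^{1/2}$ to both down-type indices of $\lambda''$, and write the result as $\sum_l\epsilon_{jkl}Z_{al}$. The correspondingly weighted coefficient is $\hat K_{aj,a'j'}=\delta_{jj'}(ZZ^\dagger)_{aa'}-Z_{aj'}Z^*_{a'j}$. This linear relation between $\hat K$ and $ZZ^*$ has the inverse
\be
Z_{aj'}Z^*_{a'j}=\tfrac12\delta_{jj'}\sum_n\hat K_{an,a'n}-\hat K_{aj,a'j'}.
\label{Z}
\ee
So $K$ comes from some $\lambda''$ if and only if the right-hand side, with rows $(aj')$ and columns $(a'j)$, is positive semidefinite of rank at most one. It then fixes $\lambda''$ up to a phase. Given the up-squark masses, it also fixes the decays to three down-type quarks.

I turn next to the question of how a hadronic $\lambda'$ effect can escape the processes normally used to bound it. From here on the squark mass matrices are diagonal in the down-quark mass basis. They need not be degenerate, and $W_L$ remains arbitrary. Regard $\psi$ as a $3\times3$ table of vectors $x_{jk}$ in lepton-flavor space, and write
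\be
[jk|mn]=\sum_{ii'}\lambda'^*_{ijk}(W_L)_{ii'}\lambda'_{i'mn}.
\ee
This is a positive multiple of $x_{jk}^\dagger x_{mn}$. The coefficient $[j3|mn]$ drives $b_R\to d_jd_n\bar d_m$, and $[jk|3n]$ drives $b_L\to d_jd_n\bar d_k$.

Call the couplings {\it hidden} if they give no tree amplitude to $B\to(K,K^*,\pi,\rho)\nu\bar\nu$, to $K\to\pi\nu\bar\nu$, or to $K$, $B_d$ and $B_s$ mixing. In that order, the conditions are
\begin{gather}
\sum_jx_{jq}x_{j3}^\dagger=0,\qquad \sum_kx_{qk}x_{3k}^\dagger=0\qquad(q=1,2),\label{hB}\\
\sum_kx_{2k}x_{1k}^\dagger=\omega\sum_jx_{j1}x_{j2}^\dagger,\label{hK}\\
x_{jk}^\dagger x_{kj}=0\qquad(j\ne k),\label{hM}
\end{gather}
where $\omega>0$ is a ratio of squark masses. Equation (\ref{hK}) allows the two chiralities to cancel, since $K\to\pi$ feels only the vector current. The conditions are unchanged by transposing the table and by exchanging the labels 1 and 2.

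{\it Hidden couplings that let a $b$ decay to three light down-type quarks have one of two forms.}

(I) On a pair of rows $J$ and a pair of columns $J'\ne J$, $x_{jk}=U_{jk}v$, where $U$ is unitary and has no zero entry. The entry in the remaining row and column is orthogonal to $v$, and all others vanish.

(II) Each row and each column has at most one nonzero entry, $x_{33}=0$, and (\ref{hM}) holds.

Both forms are hidden. For (I), the sums in (\ref{hB}) and (\ref{hK}) vanish by unitarity. Equation (\ref{hM}) holds because, with $J\ne J'$, the block never contains both $x_{jk}$ and $x_{kj}$ for $j\neq k$. For (II) the sums vanish term by term.

The proof that there are no other forms uses one elementary fact. A $2\times2$ matrix with no zero entry, orthogonal rows and orthogonal columns is a multiple of a unitary matrix. Indeed, if it is written as ${\rm diag}(s_1,s_2)U$ with $s_1,s_2>0$, the scalar product of its columns is $(s_1^2-s_2^2)U^*_{11}U_{12}$.

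Suppose first that $x_{33}\ne0$. Take any $z\perp x_{33}$ and put $\beta_q=x_{3q}^\dagger z$. The second equation of (\ref{hB}), applied to $z$, gives $\sum_q\beta_qx_{jq}=0$ for $j=1,2$. Multiplying the first equation by $\beta_q$ and summing then gives $\sum_q\beta_qx_{3q}=0$. The scalar product of this with $z$ is $\sum_q|\beta_q|^2=0$. Hence $x_{3q}=t_qx_{33}$ and, by transposition, $x_{q3}=p_qx_{33}$. Now (\ref{hB}) reads
\be
\sum_{j\le2}p_j^*x_{jq}=-t_qx_{33},\qquad \sum_{k\le2}t_k^*x_{qk}=-p_qx_{33}.
\label{pt}
\ee
If one of $p$ and $t$ vanishes, so does the other, and there is no decay. Otherwise (\ref{hM}) gives $p_q^*t_q=0$ for each $q$, and one may choose labels so that $p_2=t_1=0$. Then (\ref{pt}) gives $x_{11}=x_{22}=0$ and makes $x_{12}$ a nonzero multiple of $x_{33}$. The block $J=\{1,3\}$, $J'=\{2,3\}$ has orthogonal rows and columns by (\ref{hB}), and $x_{21}\perp x_{12}$ by (\ref{hM}). This is form (I).

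Suppose now that $x_{33}=0$. A decay needs a nonzero entry with $j,k\le2$ and, after transposing if necessary, a nonzero third column. View each lepton component of each column, restricted to $j\le2$, as a vector in two dimensions. The first equation of (\ref{hB}) makes those from the first two columns orthogonal to those from the third. Each family therefore spans a line, and
\be
x_{jk}=n_jf_k,\qquad x_{j3}=p_jf_3\qquad(j,k\le2).
\ee
Here $n$ and $p$ are orthonormal, $f_3\ne0$, and the lepton vectors $f_1,f_2$ are not both zero. The second equation of (\ref{hB}) and equation (\ref{hK}) become
\begin{gather}
f_1x_{31}^\dagger+f_2x_{32}^\dagger=0,\label{f1}\\
n_2n_1^*\,(f_1f_1^\dagger+f_2f_2^\dagger-f_3f_3^\dagger)=\omega\,(f_1f_2^\dagger+x_{31}x_{32}^\dagger).\label{f2}
\end{gather}

If $n_1n_2\ne0$, then (\ref{hM}) gives $f_1\perp f_2$. By (\ref{f1}), $x_{3q}=0$ whenever $f_q\ne0$, so $x_{31}x_{32}^\dagger=0$. The right side of (\ref{f2}) is now nilpotent, while the left side is a multiple of a Hermitian matrix. Both must vanish. Hence one of $f_1,f_2$ is zero and the other equals $f_3$ up to a phase. The remaining entry of the third row is orthogonal to $f_3$ by (\ref{hM}). This is form (I) with $J=\{1,2\}$.

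If $n_1n_2=0$, the left side of (\ref{f2}) vanishes. When only one $f_q$ is nonzero, (\ref{f1}) gives $x_{3q}=0$, and this is form (II). When both are nonzero, (\ref{f2}) makes each $x_{3q}$ a nonzero multiple of $f_q$, and (\ref{f1}) then makes $f_1$ parallel to $f_2$. These four entries form a block with $J'=\{1,2\}$. Its rows are orthogonal by (\ref{f1}) and its columns by (\ref{f2}). Equation (\ref{hM}) makes $f_3$ orthogonal to it. This is again form (I), and the proof is complete.

Table 1 lists the ten resulting patterns. The cancellation in form (I) is a GIM mechanism \cite{GIM} within the RPV sector. As an example, take degenerate squarks and one slepton doublet of mass $\tilde m$, with
\be
\lambda'_{i22}=\lambda'_{i23}=\lambda'_{i13}=-\lambda'_{i12}=\lambda .
\ee
These couplings are hidden for every real $\lambda$. Yet, keeping only Cabibbo mixing,
\be
C^s_{cc}=-C^s_{uu}=\frac{\lambda^2}{\tilde m^2}\cos2\theta_C,\qquad [23|22]=-[23|12]=\frac{\lambda^2}{\tilde m^2}.
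\ee
Heavy and light final states receive contributions of the same size. Mixing and dineutrino data therefore do not imply the heavy-or-light rule at tree level once cancellations are allowed.

In Table 1, $b\to ss\bar s$ never appears without $b\to ss\bar d$. This can be made quantitative for couplings that are not hidden. Let $y_{jk}$ be $W_L^{1/2}$ applied to the lepton index of $\lambda'_{ijk}$, so that $[jk|mn]=y_{jk}^\dagger y_{mn}$. Let $\Lambda$ be the largest $|y_{jk}|^2$, write $W_Q={\rm diag}(w_1,w_2,w_3)$, and set
\be
h=|[23|22]|,\qquad e=\frac{\|\CR^{23}\|}{w_2m_1^2},\qquad
\eta=\frac{w_1}{w_2}|[23|12]|+\frac{w_3}{w_2}|[23|32]| .
\ee
The two terms of $\eta$ measure $b\to ss\bar d$ and $B_s$ mixing. With two couplings at a time one has the usual bound $h\le e$. With all 27 couplings present,
\be
h\le\frac e2+\sqrt{\frac{e^2}4+\Lambda\eta}\;.
\label{bound}
\ee

To see this, multiply $W_L^{1/2}\CR^{23}W_L^{1/2}=\sum_jw_jy_{j2}y_{j3}^\dagger$ on the left by $y_{23}^\dagger$ and isolate the term $j=2$. Taking norms gives $h|y_{23}|\le e|y_{23}|+\eta\sqrt\Lambda$. The Cauchy--Schwarz inequality gives $h\le|y_{23}|\sqrt\Lambda$. If $h>e$ these combine to $h(h-e)\le\Lambda\eta$, which is (\ref{bound}).

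Apart from the trivial limit $h\le\Lambda$, no better bound in terms of $e$, $\eta$ and $\Lambda$ exists. Equality holds for degenerate squarks when only the lightest slepton couples, with $y_{22}=y_{13}=\sqrt\Lambda$, $y_{23}=h/\sqrt\Lambda$ and $y_{12}=-\eta\sqrt\Lambda/h$. Transposition and the exchange $1\leftrightarrow2$ give the same bound for the other three coefficients of $b\to ss\bar s$ and $b\to dd\bar d$.

The remaining ten transitions of \cite{Kaplan}, other than the two wrong-sign decays, admit no bound that vanishes with these inputs. For $b\to sd\bar d$ and $b\to ds\bar s$ this is shown by the last two rows of Table 1. For the eight transitions $b\to u_a\bar u_{a'}q$, take $y_{11}=y_{22}=y_{33}$ and all other entries zero. These couplings are hidden and give no wrong-sign decay, but every $r_{aa'}$ equals $\Lambda/(4\sqrt2G_F)$.

The size of $\eta$ can be estimated from existing work. Using naive factorization, Ref.~\cite{FKK} obtained $|[12|31]+[13|21]|<8.9\times10^{-3}\TeV^{-2}$ from a limit of $1.8\times10^{-6}$ on the branching ratio of $B^-\to\pi^-\pi^-K^+$. The LHCb limit of $4.6\times10^{-8}$ \cite{LHCb} lowers this to $1.4\times10^{-3}\TeV^{-2}$. The limit on $B^-\to K^-K^-\pi^+$ is four times smaller again, and the mixing terms are below $4\times10^{-5}\TeV^{-2}$ \cite{Domingo}. Table 2 evaluates (\ref{bound}) for $\eta=1.5\times10^{-3}\TeV^{-2}$. This value is a benchmark and not a rigorous limit, since it rests on a hadronic model and ignores interference between the two wrong-sign operators. At this value, arbitrary cancellations weaken the two-coupling limits by less than 30\%. The bounds stay below $0.18\TeV^{-2}$ if $\Lambda\eta$ is ten times larger.

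These results suggest the following tests.
\begin{itemize}
\item When $\Delta_q$ is negligible, three nonzero ratios fix the fourth in modulus and in phase. RPV contributions to both $B\to J/\psi K_S$ and the $b\to u\bar us$ amplitude of $B\to K\pi$ then require contributions to both amplitudes of $B\to DK$, from which $\gamma$ is extracted. For these transitions, the heavy-or-light rule is the special case in which one single-charm amplitude vanishes.

\item With $\lambda''$ and diagonal $W_D$, both $C^s_{aa'}$ and $C^d_{aa'}$ depend on $a$ only through the factor $\lambda''_{a12}$. Hence $C^s_{ca}C^d_{ua'}=C^s_{ua}C^d_{ca'}$ for all $a,a'$. A generic diquark with couplings $g_{aj}$ has $C^q_{aa'}\propto g_{aq}g^*_{a'3}$ and fails this test.

\item With $\lambda'$, a $b\to ss\bar s$ coefficient $h>e$ in $B\to\phi K$ requires $\eta\ge h(h-e)/\Lambda$. It must therefore be accompanied by $b\to ss\bar d$ or by a tree contribution to $B_s$ mixing. Hidden couplings can never produce both $b\to ss\bar s$ and $b\to dd\bar d$.

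\item The left side of (\ref{rate}) is positive unless $H^{q3}=0$. Every hadronic $b_R\to q_R$ effect of $\lambda'$ thus comes with flavor-conserving contact interactions of leptons with both $q$ and $b$. No cancellation can remove them, and extra Higgs doublets do not produce them.
\end{itemize}

All of these statements concern tree-level coefficients at the sfermion scale. Comparing them with exclusive decays still requires QCD running and hadronic matrix elements. Loops can reveal the hidden couplings, and I do not claim that large hidden couplings satisfy all other data. The numbers in Table 2 are not smaller than the two-coupling limits, and they could not be, since they include that case. The gain is that (\ref{bound}) holds for all couplings at once. With present data, (\ref{main1}) reads
\be
|\Delta_q|\lesssim0.5\,\|X_q\|\,\|X_3\|\left(\frac{m_Q\times1\TeV}{m_1m_2}\right)^2,
\ee
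so for $\lambda'$ couplings of order one the first test needs better dineutrino measurements.

It was suggested in \cite{Kaplan} that the pattern of deviations might separate RPV from other tree-level models. For the operators considered here, (\ref{rules}) and (\ref{Z}) settle when this is possible. Either a model violates these conditions for every choice of sfermion masses, or some RPV theory reproduces its coefficients exactly.

\clearpage
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Form&Entries $jk$&$ss\bar s$&$dd\bar d$&$ss\bar d$&$dd\bar s$&$sd\bar d$&$ds\bar s$\\
\hline
I&12, 13, 22, 23&$[23|22]$&---&$[23|12]$&---&$[13|12]$&$[13|22]$\\
I&21, 22, 31, 32&$[22|32]$&---&$[21|32]$&---&$[21|31]$&$[22|31]$\\
I&11, 13, 21, 23&---&$[13|11]$&---&$[13|21]$&$[23|11]$&$[23|21]$\\
I&11, 12, 31, 32&---&$[11|31]$&---&$[12|31]$&$[11|32]$&$[12|32]$\\
I&12, 13, 32, 33&---&---&---&---&$[13|12]$&$[12|32]$\\
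I&21, 23, 31, 33&---&---&---&---&$[21|31]$&$[23|21]$\\
\hline
II&12, 23, 31&---&---&$[23|12]$&$[12|31]$&---&---\\
II&21, 13, 32&---&---&$[21|32]$&$[13|21]$&---&---\\
II&11, 23, 32&---&---&---&---&$[23|11]$, $[11|32]$&---\\
II&22, 13, 31&---&---&---&---&---&$[13|22]$, $[22|31]$\\
\hline
\end{tabular}
\end{center}
\noindent Table 1. All patterns of $b$-decay to three light down-type quarks for hidden $\lambda'$ couplings. For form (I) the entries of the unitary block are shown, and all coefficients in a row are nonzero together. The fifth entry is orthogonal to the block and does not contribute.

\vskip .4in
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Process&$h$&Terms in $\eta$&Input to $e$&Two couplings&All couplings\\
\hline
$b_R\to ss\bar s$&$[23|22]$&$[23|12]$, $[23|32]$&$\CR^{23}$&0.068&0.086\\
$b_L\to ss\bar s$&$[22|32]$&$[21|32]$, $[23|32]$&$\CS^{32}$&0.089&0.103\\
$b_R\to dd\bar d$&$[13|11]$&$[13|21]$, $[13|31]$&$\CR^{13}$&0.074&0.091\\
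$b_L\to dd\bar d$&$[11|31]$&$[12|31]$, $[13|31]$&$\CS^{31}$&0.078&0.094\\
\hline
\end{tabular}
\end{center}
\noindent Table 2. Upper bounds on $h$ in ${\rm TeV}^{-2}$, from (\ref{data}) and (\ref{bound}), for equal sfermion masses. The last column uses the benchmark $\Lambda=1\TeV^{-2}$, $\eta=1.5\times10^{-3}\TeV^{-2}$. Form-factor errors are not included.

\end{document}
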